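\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\oo}{\mathcal{O}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\nod}{\mathcal{N}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}

\title[Higher flexes of general plane curves]{Higher flexes and Weierstrass points of general plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The {\it $m$-flexes} of a smooth plane curve of degree $d$ are the points in which it is hyperosculated by a curve of degree $m$; when $m=d-3$ they are its Weierstrass points. We prove that all $m$-flexes of a general complex plane curve are simple, for every $d$ and $m$, and that their monodromy group is the full symmetric group whenever $d\geq 5$ and $m\geq 3$.
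\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Higher flexes of plane curves}
Let $X\subset\pp^2$ be a smooth curve of degree $d\geq 3$ and genus $g$. Let $m\geq 1$, and write $n+1=h^0(\oo_X(m))$. In all but finitely many points of $X$, the sections of $\oo_X(m)$ vanish to orders $0,1,\dots,n$. The remaining points are the inflection points of $|\oo_X(m)|$, or {\it $m$-flexes} of $X$. By Pl\"ucker's formula their weights add up to
\[
N=(n+1)\big(md+n(g-1)\big).
\]
The $1$-flexes are the usual flexes. The $2$-flexes are the flexes together with Cayley's sextactic points \cite{Ca,MM}, and Cukierman \cite{Cu2} constructed higher Hessians that cut out the $m$-flexes in general.

\medskip
Pl\"ucker's formula does not say how many {\it distinct} $m$-flexes there are. The basic problem is to decide whether on a general curve they are all {\it simple}, that is, of weight one; see \cite[\S 7.5]{EH3} for background on inflection, and \cite{PS} for enumerative formulae that rest on genericity hypotheses of this kind. For $m=1$ the answer is classical, and the case of quartics with $m=3$ is checked by computer in \cite{Na}. To our knowledge, the problem for arbitrary $d$ and $m$ has remained open. Theorem~\ref{thm:simple} settles it: a general plane curve has exactly $N$ distinct $m$-flexes, for all $d$ and $m$.

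\subsection{Weierstrass points and their monodromy}
The most prominent case is $m=d-3$, in which $\oo_X(m)$ is the canonical bundle. A general curve of genus $g$ has $g^3-g$ distinct Weierstrass points, and Eisenbud and Harris \cite{EH2} showed that monodromy permutes them by the full symmetric group. Those results do not apply to plane curves of degree $d\geq 5$, which have only $g+3d-9$ moduli. For plane curves, Harris \cite{Ha} showed that the monodromy of the usual flexes is the full symmetric group when $d\geq 4$. Theorem~\ref{thm:monodromy} gives the same conclusion for the $m$-flexes whenever $d\geq 5$ and $m\geq 3$. In particular, it applies to the Weierstrass points of plane curves of degree at least six. It fails for $m=2$; see Remark~\ref{rem:exceptions}.

\subsection{Wronskians at a node}
Our local tool is the Hasse Wronskian. Its lowest-order terms have determinants of binomial coefficients as their coefficients; at smooth points this technique is used in \cite{SV} and in \cite[\S 3.4]{CDH}. We apply it along the neck of a smoothing $xy=t$ of a node. There the lowest-order terms are governed by $n+1$ determinants $\Delta_0,\dots,\Delta_n$, which we call {\it windows}. Any two consecutive nonzero windows produce a {\it ring} of $n+1$ simple inflection points. The fact that a node absorbs $n(n+1)$ inflection points is well known \cite{WL,PS}. For canonical series the local picture goes back to Diaz \cite{Di} and Cukierman \cite{Cu1}, and the subschemes of a node that the windows test are those studied by Ran \cite{Ra}.

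\subsection{Splitting off a line}
Globally, we degenerate a curve of degree $k+1$ to the union of a curve $C$ of degree $k$ and a line, and we smooth one node $p_1$ much faster than the others. The limit series on $C$ is then {\it complete}, with a pole in $p_1$, so induction applies to it. All the other inflection points lie in rings. The main work is to prove that the relevant windows are nonzero. We do so with limit linear series \cite{EH1} and a residuation in the spirit of Hirschowitz's Horace method \cite{Hi}. Closely related degenerations are used for canonical series of curves with general moduli by Esteves and Medeiros \cite{EM} and by Cumino, Esteves and Gatto \cite{CEG}.

\subsection{Outline}
Section~\ref{sec:blueprint} introduces the marked plane curves on which the induction takes place, and computes the Wronskian near a node. In Section~\ref{sec:simple} we compute limit series (Lemma~\ref{lem:limits}) and establish the nonvanishing of windows (Lemma~\ref{lem:middle}). We then locate every inflection point (Proposition~\ref{prop:standard}) and deduce Theorem~\ref{thm:simple}. Section~\ref{sec:monodromy} is devoted to monodromy. We produce a transposition on marked quartics (Proposition~\ref{prop:quartics}), and we obtain Theorem~\ref{thm:monodromy} by induction on the degree.

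\subsection{Conventions}
We work over $\mathbb{C}$, and neighborhoods are taken in the classical topology. We often use the fact that a nonzero linear series on an irreducible curve has finitely many inflection points. The notation $u\ll v$ means that $u$ is chosen sufficiently small once $v$ has been fixed.

\section{A blueprint for inflection on nodal plane curves}\label{sec:blueprint}

\subsection{Marked plane curves}
Fix $d\geq 3$ and $m\geq 1$, and let $n$ be as above. Note that $n\geq 2m$. For $1\leq k\leq d$, set
\[
a_k=\max(0,m-k+1),\qquad g_k=\binom{k-1}{2}.
\]
Let $P_k$ be the variety that parameterizes reduced plane curves $Y$ of degree $k$ together with distinct smooth points $z_e\in Y$, one for every $e$ with $k\leq e<d$ and $a_e>0$. Each member of $P_k$ carries a divisor and a line bundle
\[
D=\sum_e a_ez_e,\qquad M=\oo_Y(m)(D).
\]
The variety $P_k$ is smooth over $|\oo_{\pp^2}(k)|$ with irreducible general fiber, so it is smooth and irreducible. Members of $P_d$ have no marked points.

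\medskip
On any plane curve $Y$ of degree $k$, sections of $\oo_Y(m)$ are restrictions of forms, and $H^1(\oo_Y(m))=0$ when $m\geq k-2$. Hence $h^0(\oo_Y(m))$ increases by $a_k$ when the degree passes from $k$ to $k+1$. Moreover, $D\neq 0$ forces $m\geq k$. It follows that
\[
h^0(Y,M)=n+1
\]
for every $k$ and every member of $P_k$, so these spaces form a vector bundle on $P_k$. When $Y$ is smooth, the inflection divisor of $|M|$ has degree $N_k=(n+1)(\deg M+n(g_k-1))$. We have $N_d=N$, $N_2=0$, and
\begin{equation}\label{eq:increment}
N_{k+1}=N_k+(m-a_k)(n+1)+(k-1)n(n+1).
\end{equation}

\subsection{Windows}
Let $p$ be a node of a member $X_0$ of $P_k$. Near $p$ the universal curve has an equation $xy=t$, where $t$ is a holomorphic function on a neighborhood of $X_0$ in $P_k$. When $t=0$, we call $(y=0)$ the {\it $x$-branch} and $(x=0)$ the {\it $y$-branch}. Put $u_e=x^e$ for $e\geq 0$ and $u_e=y^{-e}$ for $e<0$. Trivialize $M$ near $p$, and choose a local frame $\sigma_0,\dots,\sigma_n$ of the bundle of global sections. There are unique expansions
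\[
\sigma_\alpha=\sum_{e\in\zz}c_{e,\alpha}u_e
\]
whose coefficients are holomorphic functions on the base. Given a set $I$ of $n+1$ integers, let $\Delta_I=\det(c_{e,\alpha})_{e\in I,\,0\leq\alpha\leq n}$.

\begin{dfn}
For $0\leq j\leq n$, the $j$-th window at $p$ is $\Delta_j=\Delta_j(p):=\Delta_{I_j}$, where $I_j=\{-j,\dots,n-j\}$. We also set $\Delta'=\Delta_{I'}$, where $I'=\{0,\dots,n-1,n+1\}$.
\end{dfn}

On a curve with $t=0$, the window $\Delta_j$ vanishes if and only if some nonzero section of $M$ has order at least $n+1-j$ along the $x$-branch and order at least $j+1$ along the $y$-branch. Exchanging the branches replaces $j$ by $n-j$.

\subsection{The Hasse Wronskian along a neck}
On a curve with $t\neq 0$, each $u_e$ is a constant multiple of $x^e$. The $i$-th Hasse derivative $\partial^{(i)}=\frac{1}{i!}\frac{d^i}{dx^i}$ therefore satisfies $x^i\partial^{(i)}u_e=\binom{e}{i}u_e$. Let $W=\det(\partial^{(i)}\sigma_\alpha)_{0\leq i,\alpha\leq n}$ be the Wronskian. The Cauchy--Binet formula gives the convergent expansion
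\begin{equation}\label{eq:wronskian}
x^{\binom{n+1}{2}}W=\sum_I \beta(I)\,\Delta_I\prod_{e\in I}u_e,
\qquad
\beta(I)=\det\binom{e}{i}_{e\in I,\,0\leq i\leq n}=\frac{\prod_{e<e'}(e'-e)}{0!\,1!\cdots n!}.
\end{equation}
Here $\beta(I_j)=1$ and $\beta(I')=n+1$. When $t=0$, the same formula with $y=0$ shows that
\begin{equation}\label{eq:branch}
W=\Delta_0+(n+1)\Delta'x+\cdots
\end{equation}
along the $x$-branch.

\begin{lemma}\label{lem:ring}
Let $1\leq j\leq n$, and suppose that $\Delta_{j-1}\Delta_j\neq 0$ at $X_0$. On every curve sufficiently near $X_0$ with $t\neq 0$, the series $|M|$ has $n+1$ simple inflection points whose $x$-coordinates are asymptotic, as $t\to0$, to the $n+1$ roots of
\[
x^{n+1}=-\frac{\Delta_j}{\Delta_{j-1}}\,t^j.
\]
\end{lemma}

\begin{proof}
Write $t=\tau^{n+1}$, $x=\tau^j\xi$ and $y=\tau^{n+1-j}\xi^{-1}$. Then $u_e=\tau^{\varphi(e)}\xi^e$, where $\varphi(e)=je$ for $e\geq 0$ and $\varphi(e)=(n+1-j)|e|$ for $e<0$. We have $\varphi(e)<j(n+1-j)$ exactly for the $n$ integers with $-j<e<n+1-j$. Equality holds exactly for $e=-j$ and $e=n+1-j$. So $\sum_{e\in I}\varphi(e)$ is minimal precisely for $I=I_j$ and $I=I_{j-1}$. After division by powers of $\tau$ and $\xi$, the right-hand side of \eqref{eq:wronskian} becomes a holomorphic function of the form
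\[
\Delta_j+\Delta_{j-1}\xi^{n+1}+O(\tau).
\]
The error term is locally uniform in $\xi\in\mathbb{C}^*$ and on the base. The implicit function theorem now applies.
\end{proof}

We call these points the {\it $j$-th ring} at $p$. A ring is cyclically ordered by the argument of $x$. Different rings are disjoint for small $t$, since $|x|$ has different orders of magnitude on them.

\begin{lemma}\label{lem:trinomial}
Consider a holomorphic disc of curves with $t=0$. Suppose that $\Delta_0$ has a simple zero on it, at which $\Delta_1\Delta'\neq 0$. Deform the disc slightly so that $t$ becomes a small nonzero constant. Then there are $n+2$ inflection points near $p$ on which loops in the deformed disc induce the full symmetric group.
\end{lemma}

\begin{proof}
Write $t=\tau^{n+2}$, $x=\tau\xi$, $y=\tau^{n+1}\xi^{-1}$ and $\Delta_0=\tau\zeta$. On the relevant part of the disc, $\zeta$ is a coordinate. The $\tau$-orders of the $u_e$ are $0,1,\dots,n$ for $e=0,\dots,n$; they equal $n+1$ for $e=n+1$ and $e=-1$; and they are larger otherwise. The terms of lowest order in \eqref{eq:wronskian} thus come from $I_0$, $I'$ and $I_1$, and the equation $W=0$ becomes
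\[
\zeta=-(n+1)\Delta'\xi-\Delta_1\xi^{-n-1}+O(\tau).
\]
For $\tau=0$, the right-hand side is a rational function of $\xi$ of degree $n+2$. Its critical points in $\mathbb{C}^*$ are the roots of $\xi^{n+2}=\Delta_1/\Delta'$. They are simple, and the critical values $-(n+2)\Delta'\xi$ are distinct. Over a large disc in the $\zeta$-plane the monodromy is therefore transitive and generated by transpositions, so it is the full symmetric group. The same holds for small $\tau$.
\end{proof}

\section{Simple inflection}\label{sec:simple}

\subsection{Limit series}\label{subsec:limits}
Let $2\leq k<d$ and $a=a_k$. Let $X_0=Y\cup\ell$ be a member of $P_{k+1}$, in which $\ell$ is a line meeting $Y$ transversely in $k$ smooth points $p_1,\dots,p_k$ of $Y$, and all marked points lie on $Y$. The curve $Y$ may be singular or reducible. We write $M$ also for the restriction of $M$ to $Y$. Then $(Y,D+ap_1)$ is a member of $P_k$, and
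\begin{equation}\label{eq:dimensions}
h^0(Y,M(bp_1))=n+1-a+b\quad(0\leq b\leq a),\qquad h^0(Y,M(-1))=n-m,
\end{equation}
where $M(-1)=M\otimes\oo(-1)$. The first equality holds for $b=a$, and $M$ is nonspecial on $Y$ if $a>0$. For the second, note that $H^0(Y,M(-1))$ is the kernel of the surjection $H^0(X_0,M)\to H^0(\oo_\ell(m))$.

\medskip
Let $x_iy_i=t_i$ be the local equation of the universal curve at $p_i$, with $Y$ as the $x$-branch. The points $p_i$ impose independent conditions on forms of degree $k+1$, so $t_1,\dots,t_k$ are part of a coordinate system on $P_{k+1}$. Let $S$ be the germ $(t_2=\dots=t_k=0)$, and let $S^*=S\setminus(t_1=0)$.

\begin{lemma}\label{lem:limits}
In this situation the following hold.
\begin{itemize}
\item[(a)] The spaces of sections of $M$ over $S^*$ have a frame that extends holomorphically to $S$ along $Y\setminus\{p_1\}$, and whose limit at $X_0$ is a basis of $H^0(Y,M(ap_1))$. Near $p_2,\dots,p_k$, this refers to the restrictions to the $x$-branches.
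\item[(b)] Let $i\geq 2$. The window $\Delta_j(p_i)$ has no zeros on $S^*$ near $X_0$, provided that either
\begin{align}
j\leq a\quad&\text{and}\quad H^0\big(Y,M((a-j)p_1-(n+1-j)p_i)\big)=0,\quad\text{or}\label{eq:low}\\
j\geq m\quad&\text{and}\quad H^0\big(Y,M(-1)(-(j-m)p_1-(n-j)p_i)\big)=0.\label{eq:high}
\end{align}
\item[(c)] Let $i\geq 1$. If \eqref{eq:low} holds with $j=a$, or \eqref{eq:high} holds with $j=m$, then $\Delta_j(p_i)\neq 0$ at $X_0$ itself.
\end{itemize}
\end{lemma}

\begin{proof}
Over $S$, normalize the universal curve along the nodes $p_2,\dots,p_k$. We obtain a flat family $\mathcal{X}\to S$ with sections $p_i$ on the $x$-branches and $q_i$ on the $y$-branches, for $i\geq 2$. Its central fiber consists of $Y$ and $\ell$, joined only at $p_1$. Let $\Lambda\subset\mathcal{X}$ be the component of $(t_1=0)$ that contains $\ell$. It is a Cartier divisor, with equation $x_1$ near $p_1$ and equation $t_1$ near the other points of $\ell$. For $b\in\zz$, the bundle $M(b\Lambda)$ restricts to $M(bp_1)$ on $Y$ and has degree $m-b$ on $\ell$.

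\medskip
Let $\epsilon_i$ be a frame of $M$ near the $i$-th node. Then $M(b\Lambda)$ has the frame $\epsilon_i$ near $p_i$ and the frame $t_1^{-b}\epsilon_i$ near $q_i$. Given a section on a fiber $\mathcal{X}_s$, let $f_i$ and $h_i$ be its values at $p_i$ and $q_i$ in these frames. Let $V^b_s\subset H^0(\mathcal{X}_s,M(b\Lambda))$ be defined by the equations
\[
t_1^bf_i=h_i\ \text{ if }b\geq 0,\qquad f_i=t_1^{-b}h_i\ \text{ if }b\leq 0\qquad(2\leq i\leq k).
\]
For $s\in S^*$, this is the space of sections of $M$ on the plane curve $X_s$. The spaces $V_s^b$ are the fiberwise kernels of a holomorphic map of vector bundles on $S$. Indeed, after twisting by a sufficiently ample relative divisor the sections form a vector bundle, and we may impose vanishing along that divisor as further linear conditions. The same is true if we prescribe orders of vanishing along $p_i$ and $q_i$. All these spaces thus have upper semicontinuous dimension.

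\medskip
An element of the central space $V^b_0$ is a pair $(\sigma_Y,\sigma_\ell)$ of sections that agree at $p_1$. The gluing equations have two consequences:
\begin{itemize}
\item if $b\geq 0$ and $\sigma_Y=0$, then $\sigma_\ell$ vanishes at $p_1,q_2,\dots,q_k$;
\item if $b\leq 0$ and $\sigma_\ell=0$, then $\sigma_Y$ vanishes at $p_1,p_2,\dots,p_k$.
\end{itemize}

For (a), take $b=a$. As $m-a\leq k-1$, the map $V_0^a\to H^0(Y,M(ap_1))$ is injective. The target has dimension $n+1$, and $\dim V^a_0\geq n+1$ by semicontinuity. So the map is an isomorphism, and the $V^a_s$ form a vector bundle near $X_0$. Any frame of this bundle will do.

\medskip
For (b), it suffices by semicontinuity to find $b$ for which no nonzero element of $V^b_0$ has order at least $n+1-j$ at $p_i$ and order at least $j+1$ at $q_i$. Suppose that $(\sigma_Y,\sigma_\ell)$ has these orders.

Under \eqref{eq:low}, take $b=a-j\geq 0$. Then $\sigma_Y=0$ by hypothesis. So $\sigma_\ell$ has at least $k+j$ zeros, while its degree is $m-a+j\leq k-1+j$. Hence $\sigma_\ell=0$.

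Under \eqref{eq:high}, take $b=m-j\leq 0$. Then $\sigma_\ell$ has degree $j$, so $\sigma_\ell=0$. Therefore $\sigma_Y$ vanishes along $Y\cap\ell$. Dividing by the equation of $\ell$, we obtain a section of $M(-1)(-(j-m)p_1)$ of order at least $n-j$ at $p_i$. It is zero by hypothesis.

\medskip
In the situation of (c) we have $b=0$. Here $V_0^0=H^0(X_0,M)$, and $p_1$ plays no special role, so the same two arguments apply at every node.
\end{proof}

\subsection{The intermediate windows}
Lemma~\ref{lem:limits} says nothing about the windows with $a<j<m$. We reach them by applying it to a second line, with the two branches exchanged.

\begin{lemma}\label{lem:middle}
Let $X_0=C\cup\ell$ be as in \S\ref{subsec:limits}, where the curve $C$ of degree $k$, its marked points and $\ell$ are general. Then $\Delta_j(p_i)\neq 0$ at $X_0$ for every $i$ and every $a\leq j\leq m$.
\end{lemma}

\begin{proof}
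Fix $j$. Consider triples consisting of a reduced marked curve $C$, a transverse line $\ell$, and a point $p\in C\cap\ell$. They form an irreducible variety, on which the condition $\Delta_j(p)\neq 0$ is open. So it suffices to exhibit one triple that satisfies it.

\medskip
Let $C'$ be a smooth curve of degree $k-1$ carrying the marked points. Let $\ell$ be a general line, let $Y=C'\cup\ell$, and choose $p\in\ell\setminus C'$. The space $H^0(Y,M(-1))$ has dimension $n-m$ by \eqref{eq:dimensions}, and it surjects onto $H^0(\oo_\ell(m-1))$. Since $j\leq m$, the subspace $U$ of sections of order at least $j$ at $p$ has dimension $n-m-j$.

An element of $U$ that vanishes on $C'$ has at least $k-1+j\geq k-1+a\geq m$ zeros on $\ell$, so it is zero. Thus $U$ embeds as a linear series on $C'$. A general point $p'\in C'$ is not an inflection point of $U$, which means that
\begin{equation}\label{eq:residual}
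H^0\big(Y,M(-1)(-(n-m-j)p'-jp)\big)=0.
\end{equation}

Let $\lambda$ be the line through $p$ and $p'$. It is transverse to $Y$ and misses the marked points. Apply Lemma~\ref{lem:limits} to $Y\cup\lambda$, with $p'$ and $p$ in the roles of $p_1$ and $p_i$. As $n-j\geq n-m\geq m$, equation \eqref{eq:residual} is hypothesis \eqref{eq:high} for the index $n-j$. Now deform $C'\cup\lambda$ to a curve $C$ by smoothing $p'$ and keeping the other nodes, and leave $\ell$ fixed. The curve $C\cup\ell$ belongs to $S^*$. Its $(n-j)$-th window at the node near $p$, with $\ell$ as the $x$-branch, is therefore nonzero. With $C$ as the $x$-branch, this is the $j$-th window.
\end{proof}

\subsection{Locating the inflection points}
A {\it configuration} consists of a smooth curve $C$ of degree $k$, its marked points, and two points $p_1,p_2\in C$ spanning a line $\ell$, such that $X_0=C\cup\ell$ is as in \S\ref{subsec:limits}.

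\begin{dfn}\label{def:good}
A configuration is good if
\begin{itemize}
\item[(G1)] the series $|M(ap_1)|$ on $C$ has $N_k$ distinct inflection points, none of which is $p_1$;
\item[(G2)] for every $i\geq 2$, \eqref{eq:low} holds for all $0\leq j\leq a$, and \eqref{eq:high} holds for all $m\leq j\leq n$;
\item[(G3)] $\Delta_j(p_i)\neq 0$ at $X_0$ for every $i\geq 1$ and every $a\leq j\leq m$.
\end{itemize}
A standard smoothing of it is a member of $P_{k+1}$ near $X_0$ with $0<|t_2|,\dots,|t_k|\ll|t_1|\ll 1$.
\end{dfn}

\begin{prop}\label{prop:standard}
On a standard smoothing of a good configuration, every inflection point of $|M|$ is simple. The set of these points is the disjoint union of
\begin{itemize}
\item a set $A$ of $N_k$ points, one near each inflection point of $|M(ap_1)|$ on $C$;
\item the union $B$ of the rings of indices $a+1,\dots,m$ at $p_1$; and
\item for each $2\leq i\leq k$, the union $E_i$ of the rings of indices $1,\dots,n$ at $p_i$.
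\end{itemize}
\end{prop}

\begin{proof}
First pass from $X_0$ to a nearby curve in $S^*$. By (G1) and the case $j=0$ of (G2), the inflection points of $|M(ap_1)|$ are distinct from all the $p_i$. By Lemma~\ref{lem:limits}(a), each of them deforms to a simple zero of the Wronskian. This gives $A$. By (G3) and Lemma~\ref{lem:ring}, we obtain $B$. By (G2), (G3) and Lemma~\ref{lem:limits}(b), all windows at the remaining nodes $p_2,\dots,p_k$ are nonzero.

Now smooth these nodes. The points of $A\cup B$ are simple zeros of the Wronskian at smooth points of the curve, so they persist. Lemma~\ref{lem:ring} produces the sets $E_i$. We have found
\[
N_k+(m-a)(n+1)+(k-1)n(n+1)
\]
distinct simple inflection points. By \eqref{eq:increment} there are no others.
\end{proof}

\begin{thm}\label{thm:simple}
For every $2\leq k\leq d$, the series $|M|$ on a general member of $P_k$ has only simple inflection points. In particular, for all $d\geq 3$ and $m\geq 1$, a general plane curve of degree $d$ has exactly $(n+1)(md+n(g-1))$ distinct $m$-flexes.
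\end{thm}

\begin{proof}
A complete series on a conic has no inflection points, so the statement holds for $k=2$. Assume that it holds for some $k<d$. Reducedness of the inflection divisor is an open condition on the irreducible variety $P_{k+1}$. By Proposition~\ref{prop:standard}, it therefore suffices to show that a general configuration is good.

The marked curve $(C,D+ap_1)$ is general in $P_k$, so it has $N_k$ distinct inflection points. By \eqref{eq:dimensions}, $p_1$ is one of them only if it is an inflection point of $|M|$ on $C$, and a general point is not. This proves (G1).

For each $i\geq 2$, the pair $(p_1,p_i)$ is general in $C\times C$. By \eqref{eq:dimensions}, condition \eqref{eq:low} says that $p_i$ is not an inflection point of $|M((a-j)p_1)|$, so it holds. Since $p_1$ is general, $h^0(M(-1)(-(j-m)p_1))=n-j$. Since $p_i$ is general, \eqref{eq:high} follows. This proves (G2), and (G3) is Lemma~\ref{lem:middle}.
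\end{proof}

\begin{coro}\label{cor:weierstrass}
A general plane curve of degree $d\geq 4$ and genus $g$ has $g^3-g$ distinct Weierstrass points. Each of them has gap sequence $1,2,\dots,g-1,g+1$.
\end{coro}

\begin{proof}
Take $m=d-3$ in Theorem~\ref{thm:simple}.
\end{proof}

\section{Monodromy of higher flexes}\label{sec:monodromy}

Throughout this section, $d\geq 5$ and $m\geq 3$; in particular $n\geq 9$. Let $P_k^\circ\subset P_k$ be the dense open set of smooth curves with $N_k$ distinct inflection points, and let $G_k$ be the monodromy group of these points over $P_k^\circ$. We will show that $G_k$ is the full symmetric group for $4\leq k\leq d$. To compare $G_k$ with $G_{k+1}$, where $3\leq k<d$, we take a standard smoothing of a good configuration as the base point of $P^\circ_{k+1}$. Its inflection points are labeled as in Proposition~\ref{prop:standard}. For a subset $\Omega$ of them, $\Sym(\Omega)$ and $\Alt(\Omega)$ denote the symmetric and alternating groups of $\Omega$, acting trivially on all other points.

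\subsection{Lifting loops}

\begin{lemma}\label{lem:lift}
There is a subgroup $H\subset G_{k+1}$ that preserves $A$ and induces $G_k$ on it. It preserves each ring at $p_1$ and $p_2$. It permutes the nodes $p_3,\dots,p_k$ together with their rings, preserving indices. It respects the cyclic orders of all rings.
\end{lemma}

\begin{proof}
Good configurations form a smooth irreducible variety. The map from it to $P_k^\circ$ given by $(C,D+ap_1)$ is dominant, and its general fiber is an open subset of $C$ or of $C\times C$. It therefore induces a surjection on fundamental groups. By compactness, any loop of good configurations is followed by a path of standard smoothings. This path can be closed up, because the standard smoothings of a given configuration form a connected set. Proposition~\ref{prop:standard} applies along the resulting loop, and we let $H$ be generated by the monodromies of all such loops.
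\end{proof}

\subsection{Vanishing sets}
For $r=1,2$, let $\nod_r$ parameterize the irreducible members of $P_{k+1}$ whose singularities are exactly $r$ ordered nodes. It is irreducible, since curves singular in $r$ given points form a linear system and $\mathrm{PGL}_3$ is doubly transitive on $\pp^2$. Let $\nod_r^\circ$ be the open subset on which all windows at the nodes are nonzero and there are $N_{k+1}-rn(n+1)$ simple inflection points in the smooth locus. It is nonempty: in the proof of Proposition~\ref{prop:standard}, leave $r$ of the nodes $p_2,\dots,p_k$ unsmoothed.

\medskip
By Lemma~\ref{lem:ring}, every smooth curve near a point of $\nod_r^\circ$ lies in $P_{k+1}^\circ$ and has $n(n+1)$ inflection points near each node. Transport these points to the base point along any path in $P^\circ_{k+1}$. We call the result a {\it vanishing set} if $r=1$, and a {\it vanishing pair} of sets if $r=2$. Since $\nod_r^\circ$ is connected, $G_{k+1}$ acts transitively on vanishing sets, and also on vanishing pairs.

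\begin{lemma}\label{lem:vanishing}
The following hold.
\begin{itemize}
\item[(a)] Each $E_i$ is a vanishing set, and each $(E_i,E_{i'})$ with $i\neq i'$ is a vanishing pair. The set $B$ is contained in a vanishing set.
\item[(b)] Some vanishing set is contained in $A$. Some vanishing pair $(F,F')$ satisfies $F\subset A$ and $F'\cap A=\emptyset$. If $k\geq 4$, then some vanishing pair satisfies $F\cup F'\subset A$.
\end{itemize}
\end{lemma}

\begin{proof}
The first two claims in (a) follow by letting $t_i$, or $t_i$ and $t_{i'}$, tend to zero. By (G3) and Lemma~\ref{lem:ring}, the rings that make up $B$ exist on all curves near $X_0$ with $t_1\neq 0$, whatever the values of the other $t_i$. They converge to the node as we approach a general curve with $t_1=0$. This proves (a).

\medskip
For (b), let $C_0$ be an irreducible curve of degree $k$ with one node, or with two nodes if $k\geq 4$. Choose its marked points and the points $p_1,p_2$ generally. Then no $p_i$ is an inflection point of $|M(ap_1)|$ on $C_0$. Join these data to the base configuration by a path that consists of good configurations, except at its end. Along the path, choose small circles about $p_1,\dots,p_k$ on the curve of degree $k$ that neither meet nor enclose an inflection point.

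Consider the curves near this path with $|t_2|,\dots,|t_k|\ll|t_1|\ll 1$ and $t_1\neq0$. By Lemma~\ref{lem:limits}(a) and compactness, their Wronskians have no zeros on the circles. The circles cut each such curve into a part near $\ell$ and a part away from $\ell$. As we move, no inflection point passes from one part to the other. At the base point, the inflection points in the part away from $\ell$ are those of $A$.

The nodes of the plane curve $C_0\cup\ell$ can be smoothed independently. Near the end of the path, we may therefore keep one node of $C_0$; or one node of $C_0$ and $p_2$; or two nodes of $C_0$. In each case the curves obtained fill an open subset of $\nod_1$ or $\nod_2$, which meets $\nod_1^\circ$ or $\nod_2^\circ$. These three choices give the three assertions.
\end{proof}

\begin{lemma}\label{lem:spread}
Suppose that $\Alt(A)\subset G_{k+1}$. If $k=3$, suppose moreover that $\Alt(A\cup R)\subset G_4$ whenever $R$ is the first ring at $p_2$ or $p_3$. Then $G_{k+1}$ contains the alternating group on all $N_{k+1}$ points.
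\end{lemma}

\begin{proof}
Call $\Omega$ a {\it class} if it is maximal among sets of at least three points with $\Alt(\Omega)\subset G_{k+1}$. The alternating groups of two such sets that meet generate the alternating group of the union. So classes are pairwise disjoint, and $G_{k+1}$ permutes them. Let $\Omega$ be the class containing $A$. By Lemma~\ref{lem:vanishing}(b) and transitivity, every vanishing set lies in a single class. Note also that $|B|=(m-a)(n+1)$ is smaller than the size $n(n+1)$ of a vanishing set.

If $k=3$, then $E_2$ and $E_3$ meet $\Omega$ by hypothesis, so they lie in $\Omega$. If $k\geq 4$, then by Lemma~\ref{lem:vanishing}(b) and transitivity the union of any vanishing pair lies in a single class. Hence $E_2,\dots,E_k$ all lie in one class. Take a vanishing pair with $F\subset A$ and $F'\cap A=\emptyset$. Then $F'\subset\Omega$, and $F'$ meets some $E_i$ because $|F'|>|B|$. So again every $E_i$ lies in $\Omega$.

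Finally, a vanishing set containing $B$ is larger than $B$, so it meets $\Omega$. Hence $B\subset\Omega$.
\end{proof}

\subsection{Marked quartics}

\begin{prop}\label{prop:quartics}
The group $G_4$ is the full symmetric group.
\end{prop}

\begin{proof}
Take $k=3$, so that $a=m-2\geq 1$. We first find a configuration that fails to be good only because $p_2\in A$, and then apply Lemma~\ref{lem:trinomial} to it.

\medskip
Fix a smooth cubic $C$, with a flex as the origin of its group law. Then $p_3=-p_1-p_2$. Let $\delta=\sum_{e\geq 4}a_ez_e\in C$ be the sum of the divisor $D$. If $m=3$, then $D=0$, $a=1$ and $n=9$. If $m\geq 4$, then $D$ contains $z_4$ with coefficient $a-1$, because $d\geq5$. The inflection points of $|M(ap_1)|$ are the $(n+1)^2$ solutions $w$ of $(n+1)w=\delta+ap_1$. Let $Z$ be the set of tuples $((z_e),p_1,p_2)$ with
\begin{equation}\label{eq:Z}
\delta+ap_1-(n+1)p_2=0.
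\end{equation}
The coefficients in \eqref{eq:Z} have greatest common divisor one, so $Z$ is an abelian variety. In particular it is irreducible, and hence $G_3$ is transitive. A linear form with integer coefficients vanishes on $Z$ only if it is a multiple of \eqref{eq:Z}. So at a general point of $Z$ the points $z_e$ and $p_i$ are distinct.

\medskip
{\it The windows with $j\leq a$ or $j\geq m$.} Each of the conditions in (G1), in (G2), and in Lemma~\ref{lem:limits}(c) has the form $\alpha p_1+\beta p_i\neq\delta$. Here $i\in\{2,3\}$, $\beta\geq 0$, and $\alpha+\beta\in\{n+1-a,n-m\}$. We claim that at a general point of $Z$ all of them hold, except for \eqref{eq:low} with $i=2$ and $j=0$, for which $(\alpha,\beta)=(-a,n+1)$.

If $D\neq 0$, then $p_1$ and $p_2$ vary independently on $Z$, and $\delta=(n+1)p_2-ap_1$. Comparing coefficients of $p_2$ shows that a condition fails identically only if $i=2$ and $\beta=n+1$. If $D=0$, then $(p_1,p_2,p_3)=(10u,u,-11u)$ with $u$ arbitrary, and $\alpha+\beta\in\{9,6\}$. Now $10\alpha+\beta=0$ forces $(\alpha,\beta)=(-1,10)$, while $10\alpha=11\beta$ would force $21\mid\alpha+\beta$. This proves the claim.

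\medskip
{\it The window with $j=m-1$.} Let $\{i,i',i''\}=\{1,2,3\}$. On $C$ the bundle $M$ has degree $n+3-m$. Up to scale, it has a unique section $\sigma$ of order at least $n+2-m$ at $p_i$, and the residual zero of $\sigma$ is $v=\delta-(n+2-m)p_i$. Let $\mu$ be the equation of the line joining $p_i$ to a fixed general point of the plane. A section of $\oo_\ell(m)$ of order $m$ at $p_i$ is a multiple of $\mu^m$. It follows that $\Delta_{m-1}(p_i)\neq 0$ at $X_0$ whenever the rational function $\psi=\sigma/\mu^m$ on $C$ takes different values at $p_{i'}$ and $p_{i''}$.

To see that this is so at a general point of $Z$, it suffices to find a point of $Z$ at which
\[
p_i=p_{i'}=u,\qquad p_{i''}=-2u\neq u,\qquad v\neq -2u,\qquad z_e\notin\{u,-2u\}\text{ for all }e.
\]
Indeed, near such a point $\psi(p_{i'})$ tends to zero, since $n+2-2m>0$, while $\psi(p_{i''})$ has a finite nonzero limit.

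For $i=1$ or $i=2$, take $p_1=p_2=u$. Then \eqref{eq:Z} reads $\delta=cu$ with $c=n+1-a$, and $v=u$. For $i=3$, take $p_2=p_3=u$. Then \eqref{eq:Z} reads $\delta=cu$ with $c=n+1+2a$, and $v=(3m-5)u$. If $D=0$, then $c$ is $9$ or $12$, and a point $u$ of exact order $c$ has the required properties. If $D\neq 0$, take $u$ general, and take all the $z_e$ equal to one solution $z$ of $(\deg D)z=cu$. As $c>\deg D$, we have $z\notin\{u,-2u\}$.

\medskip
{\it A transposition.} Fix a general point of $Z$, and write $w$ for its point $p_2$. Keeping $C$, $D$ and $p_1$ fixed, let $p_2$ range over a small closed disc about $w$. By the two preceding steps, all these configurations other than the center are good. Deform the disc of curves $C\cup\ell$ into $S^*$, with $t_1$ a small constant. By Lemma~\ref{lem:limits}(b) and (G3), no window at $p_2$ or $p_3$ vanishes on the disc, except possibly $\Delta_0(p_2)$.

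The Wronskian of $|M(ap_1)|$ has a simple zero at $w$. By Lemma~\ref{lem:limits}(a) and \eqref{eq:branch}, the window $\Delta_0(p_2)$ therefore has exactly one zero on the disc. This zero is simple, and $\Delta'(p_2)\neq 0$ there. These properties persist when we give $t_3$ a very small nonzero value. Finally, give $t_2$ a still smaller nonzero value.

The points of $A\setminus\{w\}$, of $B$, of $E_3$, and of the rings of indices $2,\dots,n$ at $p_2$ are simple and single-valued over the whole disc. There remain $n+2$ inflection points. By Lemma~\ref{lem:trinomial}, loops in the disc induce the full symmetric group on them. Over the boundary of the disc we have standard smoothings, and there these points are $w$ and the first ring $R$ at $p_2$. Thus $\Sym(\{w\}\cup R)\subset G_4$.

\medskip
The group $H$ of Lemma~\ref{lem:lift} preserves $R$ and is transitive on $A$, so $\Sym(A\cup R)\subset G_4$. By transport, this holds at every good configuration. Exchanging the roles of $p_2$ and $p_3$, it also holds for the first ring at $p_3$. Lemma~\ref{lem:spread} now shows that $G_4$ contains the alternating group. It also contains a transposition.
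\end{proof}

\subsection{The induction}

\begin{thm}\label{thm:monodromy}
Let $d\geq 5$ and $m\geq 3$. The monodromy group of the $m$-flexes of a general plane curve of degree $d$ is the full symmetric group on $N$ letters. In particular, for $d\geq 6$ the monodromy group of the Weierstrass points is the full symmetric group on $g^3-g$ letters.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:quartics}, it suffices to show that if $4\leq k<d$ and $G_k$ is the full symmetric group, then so is $G_{k+1}$. Since $n\geq 9$ and $m\geq3$, we have
\begin{equation}\label{eq:large}
|A|=N_k\geq 10\big(3k+\deg D+\tfrac92k(k-3)\big)>k(k-1)+\deg D.
\end{equation}

Let $H$ be as in Lemma~\ref{lem:lift}. The group that $H$ induces on the complement of $A$ is an extension of a subgroup of the symmetric group on $k-2$ letters by an abelian group. By \eqref{eq:large}, it does not have $\Sym(A)$ as a quotient. The elements of $H$ that act trivially outside $A$ thus form a nontrivial normal subgroup of $\Sym(A)$. So $\Alt(A)\subset G_{k+1}$, and by Lemma~\ref{lem:spread}, $G_{k+1}$ contains the whole alternating group. It remains to find an odd permutation.

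\medskip
Suppose first that $n$ is even. Choose $h\in H$ that induces a transposition on $A$. Each of the nodes $p_3,\dots,p_k$ carries an even number of rings, so $h$ induces an even permutation of the set of rings. Rings have odd cardinality, so their rotations are even as well. Hence $h$ is even on the complement of $A$, and $h$ is odd.

\medskip
Now suppose that $n$ is odd. Fix general $C$, $D$ and $p_1$, and identify $A$ with the set of inflection points of $|M(ap_1)|$. Monodromy is doubly transitive on $A$, and $|A|>k$. So no two points of $A$ are collinear with $p_1$. At most $k(k-1)+\deg D$ lines through $p_1$ are tangent to $C$ or contain a marked point. By \eqref{eq:large}, there is a point $w\in A$ whose line to $p_1$ is not among them.

Let $p_2$ range over a small disc about $w$ whose boundary consists of good configurations. Follow the boundary by standard smoothings with constant $t_1,\dots,t_k$. This loop fixes $A$ pointwise and preserves every ring. By Lemma~\ref{lem:ring}, it rotates the $j$-th ring at a node by the winding number of $\Delta_j/\Delta_{j-1}$. A rotation by one step is odd, since $n+1$ is even. The products of these ratios telescope, so the parity of the monodromy is that of the winding number of
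\[
\frac{\Delta_m(p_1)}{\Delta_a(p_1)}\prod_{i=2}^k\frac{\Delta_n(p_i)}{\Delta_0(p_i)}.
\]
We compute this number on the disc in $S^*$ obtained by setting $t_2=\dots=t_k=0$. The general point $p_1$ is an inflection point of neither $|M|$ nor $|M(-1)|$ on $C$. By Lemma~\ref{lem:limits}(b) and (c), the windows $\Delta_a(p_1)$, $\Delta_m(p_1)$ and $\Delta_n(p_i)$ therefore have no zeros on the disc. Nor does $\Delta_0(p_i)$ for $i\geq 3$, because $p_i\notin A$. By Lemma~\ref{lem:limits}(a) and \eqref{eq:branch}, the window $\Delta_0(p_2)$ has exactly one zero, which is simple. The winding number is $-1$, so the monodromy is odd.
\end{proof}

\begin{coro}
Let $d\geq 6$, and let $K$ be a number field. The smooth plane curves of degree $d$ over $K$ whose Weierstrass points form a single Galois orbit of size $g^3-g$, with full symmetric Galois group, are Zariski dense in $|\oo_{\pp^2}(d)|$.
\end{coro}

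\begin{proof}
The Galois group of the Weierstrass points of the generic curve over $K$ contains the monodromy group. Now apply Theorem~\ref{thm:monodromy} and Hilbert's irreducibility theorem.
\end{proof}

\begin{rem}\label{rem:exceptions}
The hypothesis $m\geq 3$ cannot be weakened to $m\geq2$. The square of the tangent line at a flex has contact of order six, so every flex is a $2$-flex. Monodromy preserves this proper subset of the $2$-flexes. In particular, it is not transitive on the Weierstrass points of a general plane quintic, although these are simple by Corollary~\ref{cor:weierstrass}.
\end{rem}

\end{document}
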